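\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Non-holomorphic magnetic Schr\"odinger equations]{Inverse problems for magnetic Schr\"odinger equations with non-holomorphic nonlinearities on arbitrary compact manifolds}
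\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a magnetic Schr\"odinger equation whose potentials $A(x,u)$ and $V(x,u)$ depend on the complex valued solution $u$, on an arbitrary compact connected Riemannian manifold with boundary of dimension $n\ge2$. We prove that the Cauchy data, on any open part of the boundary, of a connected open family of solutions containing zero determine both potentials up to a gauge transformation, exactly on the set swept out by the graphs of these solutions. The potentials need not be holomorphic, analytic, or smooth in $u$, and their linear parts are unknown. No smallness or spectral assumption is made. The result extends to semilinear systems with first order terms and sources.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ whose boundary is smooth and non-empty, and $\Gamma\subset\p M$ is a non-empty open set. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $1$-forms given by $g$, $d^*$ for the formal adjoint of $d$, and $\nu$ for the outer unit normal. Given a complex $1$-form $A(x,z)$ and a complex function $V(x,z)$ depending on $z\in\C$, we set
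\begin{equation}\label{eq_L}
L_{A,V}u=-\Delta_gu+id^*(A(\cdot,u)u)-i\langle A(\cdot,u),du\rangle+\langle A(\cdot,u),A(\cdot,u)\rangle u+V(\cdot,u).
\end{equation}
Our assumptions on the potentials are the following:
\begin{itemize}
\item[$(A)$] $A$, $\p_zA$, and $\p_{\bar z}A$ are of class $C^1$ on $M\times\C$;
\item[$(V_i)$] $V$ is measurable in $x$ and of class $C^1$ in $(\operatorname{Re}z,\operatorname{Im}z)$, and $V$, $\p_zV$, $\p_{\bar z}V$ are bounded when $z$ is bounded;
\item[$(V_{ii})$] $V(x,0)=0$.
\end{itemize}
They allow, for instance, $A=A_0(x)+|z|^2A_1(x)$ and $V=q_0(x)z+q_1(x)|z|^\sigma z$ with any $\sigma>0$.

Fix $n<p<\infty$ and $0<\alpha<1$, and consider the Banach space
\[
\cX=\{u\in W^{2,p}(M):\ u|_{\p M}\in C^{2,\alpha}(\p M),\ u=0\text{ on }\p M\setminus\Gamma\}\subset C^1(M).
\]
The set $\cS_{A,V}=\{u\in\cX:L_{A,V}u=0\}$ is a real $C^1$ submanifold of $\cX$, see Appendix \ref{app_A}. The Cauchy data of $u\in\cX$ are
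\[
\cC u=(u|_\Gamma,\p_\nu u|_\Gamma).
\]
If the linearization of $L_{A,V}$ at $0$ has trivial Dirichlet kernel, then by the implicit function theorem each small $f\in C^{2,\alpha}(\p M)$ vanishing outside $\Gamma$ is the trace of a unique small $u_f\in\cS_{A,V}$. In that case one has the Dirichlet--to--Neumann map $\Lambda^\Gamma_{A,V}f=\p_\nu u_f|_\Gamma$. We ask how much of $A$ and $V$ is determined by the set $\cC(\cS_{A,V})$, or by $\Lambda^\Gamma_{A,V}$.

Krupchyk and Uhlmann \cite[Theorem 1.3]{KU} proved uniqueness when $(M,g)$ is conformally transversally anisotropic, $n\ge3$, $\Gamma=\p M$, and the potentials are holomorphic in $z$ with values in $C^{1,1}$, with $A=O(z^2)$ and $V=O(z^3)$. They used the higher order linearization method of \cite{FO}, \cite{LLLS}. For related results with holomorphic nonlinearities, see \cite{FLL} for quadratic terms, \cite{KUY} for certain K\"ahler manifolds, and \cite{LZ} for partial data in Euclidean domains.

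The linear theory has since been freed from geometric hypotheses. The smooth anisotropic Calder\'on problem with local data, $n\ge3$, was solved in \cite{O1}. Smooth unitary connections of rank two were treated in \cite{O2}, and smooth real potentials in \cite{CJLT}. C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann \cite{CFKU} recovered smooth scalar magnetic Schr\"odinger operators for $n\ge3$, and proved that products of two solutions of such equations are complete for $n\ge2$. These results supply what higher order linearization requires, on any manifold, when the nonlinearity is holomorphic with a smooth linear part.

Higher order linearization, however, sees only the Taylor series at $z=0$. For real scalar equations $\Delta u=a(x,u)$ without analyticity, one linearizes at every solution instead, and recovers $a$ on a reachable set, see \cite{IS}, \cite{Sun}, \cite{IY}, \cite{JNS}. For scalar quasilinear equations see \cite{SU}, \cite{Q}. When the potentials in \eqref{eq_L} are not holomorphic, the linearization at a non-zero solution is in general not complex linear. It is a real $2\times2$ system with a non-unitary connection and a matrix potential, which is covered neither by \cite{O2} nor by \cite{CFKU}.

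In this paper we remove the geometric, holomorphy, and vanishing assumptions of \cite{KU} simultaneously, keeping only $(V_{ii})$, and we allow local data of any size. For $\cU\subset\cX$, the reachable set is
\[
\cR(\cU)=\{(x,u(x)):\ x\in M^{\inte},\ u\in\cU\}.
\]
It is open when $\cU$ is open in $\cS_{A,V}$. Identities between coefficients that are only measurable in $x$ are understood to hold for $x$ outside a null set.

\begin{thm}\label{thm_main}
Let $A^{(j)},V^{(j)}$, $j=1,2$, satisfy $(A)$, $(V_i)$, $(V_{ii})$, and let $\cU$ be a connected open subset of $\cS_{A^{(1)},V^{(1)}}$ containing $0$. Then
\[
\cC(\cU)\subset\cC(\cS_{A^{(2)},V^{(2)}})
\]
if and only if there is $\kappa\in C^2(M;\C\setminus\{0\})$, with $\kappa=1$ and $\p_\nu\kappa=0$ on $\Gamma$, such that
\begin{equation}\label{eq_gauge}
A^{(1)}(x,z)=A^{(2)}(x,\kappa z)-i\kappa^{-1}d\kappa,\qquad V^{(1)}(x,z)=\kappa^{-1}V^{(2)}(x,\kappa z)
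\end{equation}
on $\cR(\cU)$. If $A^{(1)}(\cdot,0)=A^{(2)}(\cdot,0)$, then $\kappa=1$.
\end{thm}

One may take for $\cU$ an arbitrarily small connected neighborhood of $0$, or the entire connected component of $0$. Solutions with the same Cauchy data are not assumed to be close to each other.

\begin{cor}\label{cor_main}
Assume $(A)$, $(V_i)$, $(V_{ii})$. In each of the following cases, \eqref{eq_gauge} holds on all of $M\times\C$, with $\kappa$ as in Theorem \ref{thm_main}.
\begin{itemize}
\item[(a)] The potentials are real analytic in $z$, and the maps $\Lambda^\Gamma_{A^{(j)},V^{(j)}}$ are defined and agree on small data.
\item[(b)] $\cC(\cS_{A^{(1)},V^{(1)}})\subset\cC(\cS_{A^{(2)},V^{(2)}})$, and the first pair satisfies
\[
|A|+|d_x^*A|+|z|(|\p_zA|+|\p_{\bar z}A|)\le C,\qquad |V|\le C|z|.
\]
\end{itemize}
\end{cor}

Part (a), together with the last statement of Theorem \ref{thm_main}, contains \cite[Theorem 1.3]{KU}.

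\begin{rem}
In general even the full Cauchy data set does not determine the potentials on $M\times\C$. Let $A=0$ and $V=(|z|^2+\beta(x,z))z$ with $\beta\ge0$ smooth. Every solution satisfies $\Delta_g|u|^2\ge2|u|^4$. By the Keller--Osserman estimate, $|u|\le C_0$ on a given compact subset of $M^{\inte}$, with $C_0$ independent of $u$ and $\beta$. Hence all $\beta$ supported over this set and in $|z|>C_0$ give the same solutions.
\end{rem}

We deduce Theorem \ref{thm_main} from a result for systems, in which zero need not be a solution. Let $\cX$ now consist of $\R^m$-valued functions, and let
\begin{equation}\label{eq_sys}
\cL_ju=-\Delta_gu+\langle B_j(x,u),du\rangle+F_j(x,u),\qquad \cS_j=\{u\in\cX:\cL_ju=0\}.
\end{equation}
Here $B_j$ is a $1$-form with values in real $m\times m$ matrices, of class $C^1$ on $M\times\R^m$. The function $F_j$ is measurable in $x$ and $C^1$ in $z$, and $F_j$, $D_zF_j$ are bounded when $z$ is bounded.

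\begin{thm}\label{thm_sys}
Let $\cU$ be a non-empty connected open subset of $\cS_1$. Then $\cC(\cU)\subset\cC(\cS_2)$ if and only if there are $H\in C^{1,1}(M;GL_m(\R))$, with $H=I$ and $dH=0$ on $\Gamma$, and $\varphi\in\cX$, with $\cC\varphi=0$, such that the operator $u\mapsto H^{-1}\cL_2(Hu+\varphi)$, written in the form \eqref{eq_sys}, has the same coefficients as $\cL_1$ on $\cR(\cU)$.
\end{thm}

The proof needs a statement about linear operators on $\R^m$-valued functions,
\begin{equation}\label{eq_P}
Pv=-\Delta_gv+\langle B,dv\rangle+Qv,\qquad B\text{ Lipschitz},\quad Q\in L^\infty,
\end{equation}
with real matrix coefficients. This class is closed under formal transposition $P\mapsto P^t$ with respect to $dV_g$. For such systems in Euclidean space and on surfaces, see \cite{Es}, \cite{AGTU}.

\begin{prop}\label{prop_lin}
Let $P_1,P_2$ be of the form \eqref{eq_P}, and assume that $\cC(\cX\cap\ker P_1)\subset\cC(\cX\cap\ker P_2)$. Then $P_2H=HP_1$ for some $H\in C^{1,1}(M;GL_m(\R))$ with $H=I$ and $dH=0$ on $\Gamma$.
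\end{prop}

Let us describe the proofs and their sources. For Proposition \ref{prop_lin} we follow the strategy of \cite{O1}, \cite{O2}. A mixed Green kernel, solving one equation in each variable, is continued first to a fixed distance from the diagonal, and then across shrinking tubes about it. The use of a negatively curved conformal metric to estimate this kernel, and the two multipliers in Lemma \ref{lem_est}, are due to \cite{CFKU}. Those papers obtain uniform bounds and combine them with moment identities. Here we prove only a polynomial bound, and then lower the order of the singularity step by step, using an equation of conformal Killing type, cf.\ \cite{O2}. This is insensitive to the matrix structure and needs little regularity. We give the argument in full.

To pass to Theorem \ref{thm_sys}, we show that the gauge produced by Proposition \ref{prop_lin} does not depend on the solution at which we linearize. A Baire category argument then shows that the correspondence between solutions with equal Cauchy data is automatically continuous.

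\begin{rem}
The metric is known in our results, and the Dirichlet and Neumann data are taken on the same set. In Theorem \ref{thm_sys}, we do not claim that different components of $\cS_1$ have the same gauge.
\end{rem}

Section \ref{sec_joint} states the local continuation result and constructs the continuation away from the diagonal. Section \ref{sec_diag} completes its proof. Proposition \ref{prop_lin} is proved in Section \ref{sec_lin}, and the nonlinear results in Section \ref{sec_nonlin}. Appendix \ref{app_A} collects solvability results, and Appendix \ref{app_B} treats boundary determination.

\section{Carleman weights and continuation of joint solutions}\label{sec_joint}

We call a smooth real function $\phi$ a \emph{Carleman weight} if $d\phi\ne0$ and
\[
\nabla^2\phi(\nabla\phi,\nabla\phi)+\nabla^2\phi(\xi,\xi)>0\quad\text{whenever}\quad\xi\perp\nabla\phi,\ |\xi|=|\nabla\phi|.
\]
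This is H\"ormander's bracket condition. It is conformally invariant, and on compact sets it is stable under $C^1$-small changes of the metric. It implies that, for $u\in H^1$ supported in a fixed compact set with $\Delta_gu=f_0+d^*f_1$, and $\tau$ large,
\begin{equation}\label{eq_Carl}
\tau^3\|e^{\tau\phi}u\|^2+\tau\|e^{\tau\phi}du\|^2\le C\big(\|e^{\tau\phi}f_0\|^2+\tau^2\|e^{\tau\phi}f_1\|^2\big)
\end{equation}
in $L^2$ norms. See \cite[Theorem 8.3.1]{Ho} for $f_1=0$. The general case follows by the usual shift of the Sobolev index, cf.\ \cite{IP}.

Applied componentwise, \eqref{eq_Carl} gives $\|e^{\tau\phi}u\|\le C\|e^{\tau\phi}Pu\|$ for $P$ as in \eqref{eq_P}. It also gives unique continuation from open sets for $P$ and $P^t$, even if $B$ is merely bounded, and unique continuation from Cauchy data on open subsets of the boundary for $P$. We use these facts and the $W^{2,q}$ elliptic theory freely.

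Let $L_1,L_2$ be of the form \eqref{eq_P} in a coordinate chart, with the same metric. On functions $K(x,y)$ with values in $\R^m\otimes\R^m$, let $L_1$ act on $x$ and the first factor, and $L_2$ on $y$ and the second factor. We call $K\in L^2_{\rm loc}$ a \emph{joint solution} if $L_1K=L_2K=0$.

Since $L_1+L_2$ has the form \eqref{eq_P} on the product, joint solutions are $C^1$ and obey interior estimates and unique continuation. They also lie locally in the Hilbert tensor product $H^2\otimes H^2$. Indeed, orthogonal projection onto the $L^2$ solutions of $L_j$ in a ball, followed by restriction to a smaller ball, is bounded from $L^2$ to $H^2$, and the tensor product of these two maps reproduces $K$.

\begin{prop}\label{prop_loc}
Let $U$ be a neighborhood of $0\in\R^n$, and let $W\subset U$ be open, with smooth boundary near $0\in\p W$. Let $K$ be a joint solution on $((U\times W)\cup(W\times U))\setminus\diag$ such that
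\begin{equation}\label{eq_bound}
|K(x,y)|\le C|x-y|^{\frac32-n}.
\end{equation}
Then there are a ball $O$ centered at $0$ and a joint solution on $(O\times O)\setminus\diag$ which satisfies \eqref{eq_bound} and equals $K$ for $y\in W$.
\end{prop}

All continuations will come from the next lemma. It plays the role of the cross lemmas in \cite{O1}, \cite{CFKU}. Its proof is a weighted form of Ehrenpreis' proof \cite{Eh} of the Hartogs theorem.

\begin{lem}\label{lem_H}
Let $\phi,\psi$ be Carleman weights on open sets $X,Y$, and let $\Phi=\phi(x)+\psi(y)$. Let $X'\Subset X$ and $Y'\Subset Y$ be open, and let $Z\subset X'\times Y'$ be compact. If $K$ is a joint solution on $\{\Phi>0\}\setminus Z$ and $c>0$, then there is a joint solution on $\{\Phi>c\}$ which equals $K$ outside $\overline{X'}\times\overline{Y'}$.
\end{lem}

\begin{proof}
Take $\chi\in C_0^\infty(X'\times Y')$ equal to $1$ near $Z$, and $\theta\in C^\infty(\R)$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[c,\infty)$. Put
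\[
f_j=\theta(\Phi)L_j((1-\chi)K),\qquad f=L_2f_1-L_1f_2.
\]
These functions have compact support in $X'\times Y'$. We have $f_1\in L^2\otimes H_0^2$, $f_2\in H_0^2\otimes L^2$, and $f\in L^2$ vanishes on $\{\Phi>c\}$. Writing $\|u\|_\tau=\|e^{\tau\Phi}u\|_{L^2(X'\times Y')}$, we get $\|f\|_\tau\le Ce^{c\tau}$.

By \eqref{eq_Carl} and ellipticity, $L_1:H_0^2(X')\to L^2(X')$ is injective with closed range. Let $\Pi_1$ be the orthogonal projection onto this range for the weight $e^{2\tau\phi}$, and let $S_1=L_1^{-1}\Pi_1$. Define $S_2$ in the same way on $Y'$. The operators $S_j$ are bounded in the weighted norms, uniformly for large $\tau$, and operators acting in different variables commute.

Set $v_\tau=S_1f_1\in H_0^2\otimes H_0^2$. Since $f_1=S_2L_2f_1=L_1S_2f_2+S_2f$, we obtain
\[
L_1v_\tau-f_1=-(I-\Pi_1)S_2f,\qquad L_2v_\tau-f_2=S_1f.
\]
Thus $\|L_jv_\tau-f_j\|_\tau\le Ce^{c\tau}$. The norms with indices $\tau$ and $\tau+1$ are uniformly equivalent, so \eqref{eq_Carl} gives $\|v_{\tau+1}-v_\tau\|_\tau\le Ce^{c\tau}$. Extend $v_\tau$ by zero. As $\tau\to\infty$ through the integers, $v_\tau$ converges in $L^2_{\rm loc}(\{\Phi>c\})$ to a function $v$ with $L_jv=f_j$ there. The required solution is $(1-\chi)K-v$.
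\end{proof}

We now begin the proof of Proposition \ref{prop_loc}. If $n=2$, we use isothermal coordinates. After a linear change of variables, $g(0)=I$ and $W$ contains $\{x_n<-C|x|^2\}$ near $0$. We replace $x,y$ by $\lambda x,\lambda y$, multiply the operators by $\lambda^2$, and keep the same notation. As $\lambda\to0$, the metric tends to the Euclidean one in $C^\infty_{\rm loc}$, the lower order coefficients tend to zero, and $W$ eventually contains any given compact subset of $\{x_n<0\}$. The value of $\lambda$ will be fixed in Section \ref{sec_diag}.

We denote Euclidean balls by $D(y,s)$, and put $D=D(0,1)$ and $W_0=D\cap\{x_n<-1/2\}$.

\begin{lem}\label{lem_sep}
Let $\e>0$. For all sufficiently small $\lambda$, there is a joint solution on $\{(x,y)\in D\times D:|x-y|>\e\}$ which equals $K$ for $x\in W_0$.
\end{lem}

\begin{proof}
Regard $\mathbb H=\{x_n>-2\}$ as hyperbolic space. For $z\in\p\mathbb H$, the inversion $I_z(x)=(x-z)/|x-z|^2$ is an isometry onto the standard upper half-space model. For a unit vector $e\perp e_n$, the function $\beta=e\cdot I_z$ is therefore monotone along every hyperbolic geodesic. If $x\ne y$ and $z$ is not an endpoint of the geodesic through them, then $\beta(x)>\beta(y)$ for some $e$. By compactness, there are $\eta>0$ and finitely many such functions $\beta$ for which the sets
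\[
U_\beta=\{(x,y)\in D\times D:\ \beta(x)-\beta(y)>4\eta\}
\]
cover the set in the lemma.

For each of them put $\varrho=3(|I_z|^\sigma-1)$, with $\sigma>0$ so small that $\varrho\ge-\eta$ on $\{|x|\le5,\ x_n\ge-1\}$. Let
\[
\phi=\beta+\varrho,\qquad\psi=-\beta+\varrho-\eta.
\]
These are Euclidean Carleman weights on $\mathbb H$. Indeed, in the conformal coordinate $\xi=I_z(x)$, their derivative in $\xi_n$ is positive, and the trace of their Hessian on any two-plane is at least $3\sigma^2|\xi|^{\sigma-2}$.

On $\{x_n\ge-1\}$ we have $|\beta|\le1$ and $\varrho\le0$, and $\varrho\to-3$ at infinity. So $\{\Phi\ge0,\ x_n,y_n\ge-1\}$ misses the diagonal and lies in $\{|x|,|y|<R\}$ for some $R>5$. For small $\lambda$ we may apply Lemma \ref{lem_H} with
\begin{gather*}
X=Y=\{x_n>-1,\ |x|<R+1\},\qquad X'=Y'=\{x_n>-1/2,\ |x|<R\},\\
Z=\{\Phi\ge0,\ x_n,y_n\ge-1/4\}.
\end{gather*}
We get a joint solution $K_\beta$ on $\{\Phi>\eta\}\supset U_\beta$, equal to $K$ where $\min(x_n,y_n)<-1/2$.

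It remains to compare $K_\beta$ and $K_{\beta'}$ at $(x,y)\in U_\beta\cap U_{\beta'}$ with $x_n,y_n\ge-1/2$. Move the lower of the two points away from the other along their hyperbolic geodesic, until its last coordinate is $-3/4$. It descends along a circular arc or a line orthogonal to $\p\mathbb H$, so it stays in $D(0,5)$. By monotonicity, both solutions are defined along this path. They agree near its end, and hence near $(x,y)$ by unique continuation.
\end{proof}

\section{Proof of Proposition \ref{prop_loc}}\label{sec_diag}

\subsection{Choosing conformal metrics}
Let $t(x)=x_n+|x|^2-3x_n^2-t_0$. For a two-plane $\pi$, let $(\nabla t)^\perp$ be the component of $\nabla t$ orthogonal to $\pi$. For the Euclidean metric, $\operatorname{tr}_\pi\nabla^2t-6|(\nabla t)^\perp|^2=-2$ at the origin. Fix $0<\rho\le1/6$ so that, for $g$ and all small $\lambda$, this quantity is at most $-1$ on $D(0,3\rho)$. Put $t_0=\rho^2/10$ and $\Omega=D(0,2\rho)$. Since $t\ge|y|^2-t_0$ on $\overline\Omega\cap\{y_n\ge0\}$, for small $\lambda$ we have
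\begin{equation}\label{eq_lat}
\{y\in\Omega:\ |y|\ge\rho/2,\ t(y)\le t_0\}\subset W.
\end{equation}
For large integers $k$, define
\[
r_k=\exp(4^kt-8\cdot2^k),\qquad\Omega_k=\{y\in\Omega:\ t(y)<7\cdot2^{-k}\}.
\]
Then
\begin{equation}\label{eq_r}
r_k\le e^{-2^k}\ \text{ on }\Omega_k,\qquad r_{k-1}\le e^{-2^{k-1}}r_k\ \text{ where }t\ge6\cdot2^{-k}.
\end{equation}
When $k$ is understood, we write $\tau=4^k$, $r=r_k$, and $h=r^{-2}g$, and we let $\ell(x,y)$ be the distance for $h$. For $k$ large, the formula for a conformal change of the sectional curvature gives
\begin{equation}\label{eq_curv}
\sec_h(\pi)=r^2\big(\sec_g(\pi)+\tau\operatorname{tr}_\pi\nabla^2t-\tau^2|(\nabla t)^\perp|^2\big)\le-\tau r^2/2
\end{equation}
on $D(0,3\rho)$.

In the next two lemmas, all norms, gradients, Laplacians, and volumes refer to $h$ or $h\oplus h$, except for the Euclidean distance $|x-y|$. Also, $r$ means $r(y)$, and $\Box=\Delta_x-\Delta_y$. For $\xi=(\xi_1,\xi_2)$ tangent to the product, $\xi^\perp=(\xi_1^\perp,\xi_2^\perp)$ consists of the components orthogonal to the geodesic joining $x$ and $y$. Constants are independent of large $k$ and small $\lambda$.

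\begin{lem}\label{lem_geom}
For $y\in\Omega$ and $0<|x-y|\le\tau^{-2}$, the function $\ell$ is smooth, and
\begin{gather}
0.9|x-y|\le r\ell\le1.1|x-y|,\qquad0\le\Delta_x\ell\le n/\ell,\qquad|\Box\ell|\le C\tau^3r^3\ell^2,\label{eq_ell}\\
\nabla^2\ell(\xi,\xi)\ge c\tau r^2\ell\,|\xi^\perp|^2.\label{eq_hess}
\end{gather}
\end{lem}

\begin{proof}
In the coordinates $\tau(x-y_0)$, the metrics $(\tau r(y_0))^2h$ are uniformly positive and bounded in $C^\infty$ on the unit ball, and close to $I$ at its center. Their squared distances are thus smooth, with uniform bounds, in a fixed neighborhood of the center. This gives the first statement in \eqref{eq_ell}, and also $\Delta_x(\ell^2/2)=n+O((\tau r\ell)^2)$, which gives the second.

The smooth function $\Box(\ell^2/2)=\ell\,\Box\ell$ vanishes to second order on the diagonal, and changes sign when $x$ and $y$ are interchanged. So it vanishes to third order, and is $O((\tau r\ell)^3)$.

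Let $Y$ be the normal Jacobi field along the joining geodesic with end values $\xi_j^\perp$. The second variation formula and \eqref{eq_curv} give
\[
\nabla^2\ell(\xi,\xi)\ge\int_0^\ell\big(|Y'|^2+\tfrac14\tau r^2|Y|^2\big)\,ds.
\]
Now \eqref{eq_hess} follows from $|\xi_j^\perp|^2\le2\ell^{-1}\int|Y|^2+2\ell\int|Y'|^2$ and $\tau r^2\ell^2\le1$.
\end{proof}

\subsection{A weighted estimate outside a tube}

\begin{lem}\label{lem_est}
Let $a=(\ell-1)_+^{2n}$. If $w\in H^2$ has compact support in $\{y\in\Omega,\ |x-y|\le\tau^{-4}\}$, then
\begin{equation}\label{eq_est}
\tau\int r^2\ell a\,\big(|\nabla w|^2+\ell^{-2}|w|^2\big)\le C\int\ell a\,\big(|\Delta_xw|^2+|\Delta_yw|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We may take $w$ real, scalar, and smooth. Put $N_1=\nabla_x\ell$, $N_2=\nabla_y\ell$, and $N=N_1-N_2$, so that $N\ell=0$. Let $J$ be the parallel endomorphism $\diag(I,-I)$. For $f=f(\ell)$ with $f'=a$, the field $J\nabla f=aN$ has divergence $a\,\Box\ell$. Integration by parts gives
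\[
\int\nabla^2f(J\nabla w,J\nabla w)=-\int a\,\Box w\,Nw+\frac12\int a\,\Box\ell\,\langle J\nabla w,\nabla w\rangle.
\]
The integrand on the left is $a'|Nw|^2+a\nabla^2\ell(J\nabla w,J\nabla w)$, and $a'\ge a/\ell$. On the support of $w$, \eqref{eq_ell} gives $|\Box\ell|\le Cr^2\ell$. Using \eqref{eq_hess} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq_I}
\int\frac a\ell|Nw|^2+\tau\int r^2\ell a|(\nabla w)^\perp|^2\le C\int\ell a|\Box w|^2+C\int r^2\ell a|\nabla w|^2.
\end{equation}

Next fix $y$, and let $b(\ell)=\int_0^\ell sa(s)\,ds$. Then $b'=\ell a$ and $b\le\ell^2a/(2n)$, so that $0\le b\Delta_x\ell\le\ell a/2$. Multiply $\Delta_xw$ by $2bN_1w$ and integrate in $x$. Since $\nabla_x^2\ell\ge0$, this yields
\[
\int(b'-b\Delta_x\ell)|N_1w|^2\le\int(b'+b\Delta_x\ell)|(\nabla_xw)^\perp|^2+2\int b|\Delta_xw||N_1w|.
\]
Moreover, $\operatorname{div}_x(aN_1)\ge a/\ell$ implies the Hardy inequality $\int a\ell^{-1}w^2\le4\int\ell a|N_1w|^2$. Therefore, for each $y$,
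\begin{equation}\label{eq_II}
\int\ell a\big(|N_1w|^2+\ell^{-2}w^2\big)\le C\int\ell a|(\nabla_xw)^\perp|^2+C\int\ell^3a|\Delta_xw|^2.
\end{equation}
Multiply \eqref{eq_II} by $\tau r^2$ and integrate in $y$. Since $N_2w=N_1w-Nw$ and $\tau r^2\ell^2\le1$, combining the result with \eqref{eq_I} proves \eqref{eq_est} with the additional term $C\int r^2\ell a|\nabla w|^2$ on the right. This term is absorbed for large $\tau$.
\end{proof}

To return to the operators $L_j$, we use
\[
\Delta_h(r^{\frac{n-2}2}v)=r^{\frac{n+2}2}\big(\Delta_gv+O(\tau^2)v\big).
\]
For $w=(r(x)r(y))^{\frac{n-2}2}v$ supported as in Lemma \ref{lem_est}, we have $\tau^2r\le1/\ell$ on the support, and therefore
\[
|\Delta_xw|+|\Delta_yw|\le Cr\big(|\nabla w|+\ell^{-1}|w|\big)+e^{C\tau}(|L_1v|+|L_2v|).
\]
The first term on the right is absorbed in \eqref{eq_est}. Since $r$, $r^{-1}$, and $\ell$ are at most $e^{C\tau}$, we conclude that, with Lebesgue measure,
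\begin{equation}\label{eq_crude}
\|v\|_{L^2(\ell\ge2)}\le e^{C\tau}\big(\|L_1v\|_{L^2(\ell\ge1)}+\|L_2v\|_{L^2(\ell\ge1)}\big).
\end{equation}

We now fix the parameters. Choose $k_0$ so large that $10\cdot2^{-k_0}<t_0$, that everything above holds for $k\ge k_0$, and that $e^{-2^{k-1}}\le 10^{-3}\tau^{-4}$ for such $k$. This choice is independent of small $\lambda$. Then fix $\lambda$ so that Lemma \ref{lem_sep} applies with $\e=\frac14\inf_\Omega r_{k_0}$. From now on constants may depend on $\lambda$ and $K$, but not on $k$.

\subsection{Continuation across shrinking tubes}
In this subsection, a ball is a closed ball in $D(0,1/2)$ which is either Euclidean, or an $h$-ball $\overline D_h(y,s)$ with $y\in\Omega$ and $sr(y)<\tau^{-3}$. Its complement in $D$ is connected and contains $W_0$. We say that a ball $\mathsf B$ \emph{carries $K$ at} $y_0\in\Omega$ if, for some neighborhood $O$ of $y_0$, there is a joint solution on $(D\setminus\mathsf B)\times O$ equal to $K$ on $W_0\times O$.

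By unique continuation in $x$, two such solutions agree, at each common $y$, outside any ball containing both carriers. Consequently, if carriers $\mathsf B_y$ at $y$ depend continuously on $y$, the corresponding solutions fit together to a joint solution on $\{x\in D\setminus\mathsf B_y\}$. We still call it $K$. At $y\in W$, every ball centered at $y$ is a carrier, and the continuation is the original $K$.

\begin{lem}\label{lem_carry}
For $k\ge k_0$ and $y\in\Omega_k$, the ball $\overline D(y,r_k(y)/2)$ carries $K$ at $y$.
\end{lem}

\begin{proof}
For $k=k_0$ this follows from Lemma \ref{lem_sep}. Assume it for $k-1$. For $y\in\Omega_k$, let $R(y)$ be the infimum of those $s$ for which $\overline D_h(y,s)$ carries $K$ at $y$. By \eqref{eq_r} and \eqref{eq_ell}, it is well defined and $R\le r_{k-1}/r_k$. It is upper semicontinuous, and it suffices to show that $R\le1/4$.

We have $R=0$ on $W$, and $R\le1/4$ where $t\ge6\cdot2^{-k}$. By \eqref{eq_lat}, the remaining points lie in a compact subset of $\Omega_k$. So if the claim fails, $R$ attains a maximum $s>1/4$ at some $y_0\in\Omega_k$. Then $K$ is a joint solution on $\{x\in D\setminus\overline D_h(y,s)\}$ for $y$ near $y_0$. We continue it across each $(x_0,y_0)$ with $\ell(x_0,y_0)=s$.

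Let $\gamma:[-s/2,s/2]\to D$ be the $h$-geodesic from $y_0$ to $x_0$. Let $\Sigma$ be the image under $\exp_{\gamma(0)}$ of a small ball in $\dot\gamma(0)^\perp$. For a non-zero normal Jacobi field with $Y'(0)=0$, the function $\langle Y,Y'\rangle_h$ is strictly increasing by \eqref{eq_curv}, and vanishes at $0$. Thus $\Sigma$ has no focal points on $\gamma$, and its signed normal coordinate $b$ is smooth near $\gamma$, with $|db|_h=1$. Along $\gamma$, its $h$-Hessian satisfies
\[
\nabla^2b(\dot\gamma,\cdot)=0,\qquad\nabla^2b(Y,Y)=\langle Y,Y'\rangle_h.
\]
Hence $b$ is a Carleman weight near $x_0$, and $-b$ is one near $y_0$. Also, $b(x)-b(y)\le\ell(x,y)$ near $(x_0,y_0)$, with equality at that point.

For small $\delta>0$, and then small $\e>0$, apply Lemma \ref{lem_H} to
\[
\Phi=b(x)-b(y)-s+\delta\big(\e^2-|x-x_0|^2-|y-y_0|^2\big).
\]
Here $X,Y$ are the balls of radius $3\e$ about $x_0,y_0$, the balls $X',Y'$ have radius $2\e$, and $Z=\{\Phi\ge0,\ \ell\le s\}$. The set $Z$ lies within distance $\e$ of $(x_0,y_0)$. We get a joint solution on the neighborhood $\{\Phi>\delta\e^2/2\}$ of $(x_0,y_0)$. It equals $K$ on the part where $\ell>s$. Indeed, moving $x$ along a line in the direction $\dot\gamma(s/2)$ increases both $\Phi$ and $\ell$, and leads out of $\overline{X'}$, where the two solutions agree.

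Write $x=\exp_y(\ell\omega)$, with $(y,\omega)$ in the unit sphere bundle of $h$. By compactness, finitely many of these continuations cover the sphere over $y_0$. We restrict them to sets of the form $\{(y,\omega)\in U_i,\ |\ell-s|<\e'\}$. Each component of an overlap meets $\{\ell>s\}$, so they agree on overlaps. Thus $R(y_0)<s$, a contradiction.
\end{proof}

\subsection{A polynomial bound}
By Lemma \ref{lem_carry} and compactness, the numbers
\[
\Theta_k=\sup\big\{|K(x,y)|:\ |x|\le\tfrac12,\ |y|\le\rho,\ t(y)\le5\cdot2^{-k},\ |x-y|\ge4r_k(y)\big\}
\]
are finite. We claim that
\begin{equation}\label{eq_rec}
1+\Theta_k\le e^{C\tau}(1+\Theta_{k-1}),\qquad k>k_0.
\end{equation}
Let $\chi=\chi_1(y)\chi_2(2^kt(y))\chi_3(\tau^4(x-y))$, with fixed smooth cutoffs chosen as follows. The function $\chi_1$ is supported in $D(0,0.9\rho)$ and equals $1$ on $D(0,0.7\rho)$. The function $\chi_2$ is supported in $(-\infty,7)$ and equals $1$ on $(-\infty,6]$. The function $\chi_3$ is supported in $D$ and equals $1$ on $D(0,1/2)$. The product $\chi K$ is defined for $\ell\ge2/3$. We cut it off inside $\{\ell<1\}$ and apply \eqref{eq_crude}.

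At a point of $\operatorname{supp}d\chi\cap\{\ell\ge1\}$, we have $|y|\ge0.7\rho$, or $t(y)\ge6\cdot2^{-k}$, or $|x-y|\ge\tau^{-4}/2$. Consider the ball of radius $r_k(y)/10$ about this point in the product. In the first case, \eqref{eq_lat} and \eqref{eq_bound} give $|K|\le e^{C\tau}$ on this ball. In the other two cases, \eqref{eq_r} gives $|K|\le\Theta_{k-1}$ there. Interior estimates bound the first derivatives of $K$ at the center, with a further factor $e^{C\tau}$. Hence
\[
\|\chi K\|_{L^2(\ell\ge2)}\le e^{C\tau}(1+\Theta_{k-1}).
\]

Now take a point in the definition of $\Theta_k$. If $y\in W$, we use \eqref{eq_bound}. If $|x-y|\ge\tau^{-4}/4$, then $|K|\le\Theta_{k-1}$. Otherwise $|y|<\rho/2$, and on the ball of radius $r_k(y)/10$ about the point we have $\chi=1$ and $\ell\ge2$. An interior estimate then proves \eqref{eq_rec}.

Since $\tau=4^k$, iteration gives $\Theta_k\le e^{C4^k}$. Let $O\subset D(0,\rho)$ be a ball centered at $0$ on which $t<-t_0/2$. There $4r_k\le e^{-t_04^k/2}$. So $K$ has been continued to $(D\times O)\setminus\diag$, and for some integer $\mu$,
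\begin{equation}\label{eq_poly}
|K(x,y)|\le C|x-y|^{-\mu-\frac12},\qquad |x|\le1/2,\quad y\in O.
\end{equation}

\subsection{Completion of the proof}
We show that if $\mu\ge n-1$, then \eqref{eq_poly} holds with $\mu-1$ in place of $\mu$. The value $\mu=n-2$ is \eqref{eq_bound}. We first claim that, uniformly for $y\in O$,
\begin{equation}\label{eq_exp}
K(y+z,y)=K_0(y,z)+O(|z|^{-\mu+\frac12}),
\end{equation}
where $K_0(y,\cdot)$ is homogeneous of degree $-\mu$ and harmonic on $\R^n\setminus\{0\}$ for the constant metric $g(y)$.

To see this, put $u(z)=K(y+z,y)$ and $f=\Delta_{g(y)}u$ for $0<|z|<1/10$. By \eqref{eq_poly}, interior estimates, and $L_1K=0$, the $L^p$ mean of $f$ over $s<|z|<2s$ is $O(s^{-\mu-3/2})$. Let $\mathcal E$ be the standard fundamental solution of $\Delta_{g(y)}$, and let $\mathcal T(z,\zeta)$ be the Taylor polynomial of $\zeta\mapsto\mathcal E(z-\zeta)$ at $0$ of degree $\mu-n+1$. Then
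\[
u_1(z)=\int_{|\zeta|<1/10}\big(\mathcal E(z-\zeta)-\mathcal T(z,\zeta)\big)f(\zeta)\,d\zeta
\]
solves $\Delta_{g(y)}u_1=f$ away from $0$. Summing over dyadic annuli in the regions $|\zeta|<|z|/2$ and $|\zeta|>2|z|$, and using H\"older's inequality in between, gives $u_1=O(|z|^{-\mu+1/2})$. The expansion of the harmonic function $u-u_1$ in spherical harmonics now gives \eqref{eq_exp}.

By \eqref{eq_exp}, $\e^\mu K(y+\e z,y)\to K_0(y,z)$ locally uniformly for $z\ne0$. In particular $K_0$ is continuous, and by \eqref{eq_bound} it vanishes for $y\in W$. Write $L_j=-g^{ik}\p_i\p_k+b_j^i\p_i+Q_j$, with summation over repeated indices. Under the substitution $x=y+\e z$, the derivatives $\p_x,\p_y$ become $\e^{-1}\p_z$ and $\p_y-\e^{-1}\p_z$. Passing to the limit in $\e^{\mu+1}(L_2-L_1)K=0$, in the sense of distributions, we get
\begin{equation}\label{eq_lim}
2g^{ik}\p_{y_i}\p_{z_k}K_0+z^l(\p_lg^{ik})\p_{z_i}\p_{z_k}K_0-(b_1^i+b_2^i)\p_{z_i}K_0=0,
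\end{equation}
with all coefficients evaluated at $y$. The $g(y)$-harmonic functions homogeneous of degree $-\mu$ form a smooth vector bundle of finite rank over $O$. Let $c(y)$ be the vector of coefficients of $K_0$ in a smooth frame.

Let $n\ge3$. If $0\ne\zeta\in\C^n$, then $\zeta\cdot\p_z$ is injective on smooth functions on $\R^n\setminus\{0\}$ that tend to zero at infinity. Indeed, consider the affine planes or lines parallel to $\operatorname{span}(\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ that avoid $0$. Their union is dense. On each of them an element of the kernel is holomorphic, respectively constant, and hence zero by Liouville's theorem.

Locally in $y$, we can choose finitely many points $z$ at which evaluation is injective on the harmonic functions homogeneous of degree $-\mu-1$. Evaluating \eqref{eq_lim} at these points gives $|\mathsf Dc|\le C|c|$. Here $\mathsf D$ is a first order operator with smooth coefficients, whose principal symbol is injective at every non-zero \emph{complex} covector. Thus $c\in H^1_{\rm loc}$. For any smooth real $\phi$ with $d\phi\ne0$, freezing coefficients and using Plancherel's theorem gives
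\[
s\|e^{s\phi}v\|\le C\|e^{s\phi}\mathsf Dv\|
\]
for $v$ of small support and $s$ large. This Carleman estimate gives unique continuation for $c$ across every smooth hypersurface. Hence $c=0$ in $O$.

If $n=2$, the coordinates are isothermal and $K_0=\operatorname{Re}\big(c(y)(z_1+iz_2)^{-\mu}\big)$, with $c$ complex. The Fourier coefficient of order $-\mu-1$ of \eqref{eq_lim} on $|z|=1$ gives $|\bar\p c|\le C|c|$. Carleman's unique continuation theorem for this inequality again yields $c=0$ in $O$.

Thus $K_0=0$, and \eqref{eq_exp} lowers $\mu$ by one. This proves Proposition \ref{prop_loc}.

\section{Proof of Proposition \ref{prop_lin}}\label{sec_lin}

\subsection{Green operators}
We first observe that
\begin{equation}\label{eq_int}
\int_Mw\cdot(P_2-P_1)v\,dV_g=0
\end{equation}
whenever $v,w\in W^{2,p}(M)$ have traces compactly supported in $\Gamma$ and $P_1v=P_2^tw=0$. Suppose first that the trace of $v$ is smooth, and let $v_2\in\cX\cap\ker P_2$ satisfy $\cC v_2=\cC v$. Then $(P_2-P_1)v=P_2(v-v_2)$, and Green's formula gives \eqref{eq_int}. In general, approximate $v$ in $W^{2,p}$ by functions $v^k$ with traces in $C_0^\infty(\Gamma)$. Replace $v^k$ by $v^k-SP_1v^k$, where $S$ is a bounded right inverse of $P_1$ given by Lemma \ref{lem_A1}, and pass to the limit.

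By Lemma \ref{lem_B}, \eqref{eq_int} implies $B_1=B_2$ on $\Gamma$. Let $\tM$ be an extension of $M$ by a cap $E$, as in Appendix \ref{app_A}. We can then extend $P_1,P_2$ to $\tM$ within the class \eqref{eq_P} so that they agree on $E$. By Lemma \ref{lem_A2}, we may assume that they have Dirichlet inverses $G_1,G_2$. For $f,f'\in C_0^\infty(E)$, apply \eqref{eq_int} to $G_1f$ and $G_2^tf'$. Since $G_1-G_2=G_2(P_2-P_1)G_1$, we get
\begin{equation}\label{eq_cap}
G_1f=G_2f\quad\text{in }E,\qquad f\in C_0^\infty(E).
\end{equation}

With $q=2n/3$, the operator $G_j$ maps $L^q$ to $W^{2,q}\subset C(\tM)$. So its kernel $G_j(x,\cdot)$ is bounded in $L^{q'}$ uniformly in $x$. Away from the diagonal, its columns solve $P_j$ in $x$, and its rows solve $P_j^t$ in $y$. As $n/q'=n-3/2$, interior estimates in $y$ show that $G_j$ satisfies \eqref{eq_bound} on compact subsets of $\tM^{\inte}$.

\subsection{Propagation of the gauge}
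Fix a ball $E_0\Subset E$. Let $\mathcal W$ be the open set of points of $\tM^{\inte}$ near which there is an invertible $C^{1,1}$ matrix $H$ with
\begin{equation}\label{eq_W}
P_2H=HP_1,\qquad G_2f=HG_1f\quad\text{for all }f\in C_0^\infty(E_0).
\end{equation}
At each interior point $x$, the values $G_1f(x)$ span $\R^m$. Indeed, if $c$ is orthogonal to them, then $G_1(x,\cdot)^tc$ vanishes on $E_0$, hence almost everywhere, while its image under $P_1^t$ is $c\delta_x$. So $H$ is unique, and is defined on all of $\mathcal W$. By \eqref{eq_cap}, $E\subset\mathcal W$ and $H=I$ there. The first order terms in \eqref{eq_W} give
\begin{equation}\label{eq_ode}
2\,dH=B_2H-HB_1.
\end{equation}

Let $\mathcal W_0$ be the component of $\mathcal W$ containing $E$. Both $G_2(x,y)H(y)$ and $H(x)G_1(x,y)$ are joint solutions for $L_1=P_2$ and $L_2=P_1^t$ on the connected set $(\mathcal W_0\times\mathcal W_0)\setminus\diag$. They agree for $y\in E_0$, and hence everywhere on this set.

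Suppose that $\mathcal W_0\ne\tM^{\inte}$. Then some coordinate ball $W\subset\mathcal W_0$, relatively compact in $\tM^{\inte}$, has a boundary point $x_*\notin\mathcal W_0$. By \eqref{eq_ode}, $H$ is bounded on $W$. We may therefore apply Proposition \ref{prop_loc} at $x_*$ to
\[
K(x,y)=\begin{cases}G_2(x,y)H(y),&y\in W,\\ H(x)G_1(x,y),&x\in W.\end{cases}
\]
We take the resulting ball $O$ disjoint from $E_0$.

For $y\in O$, we have \eqref{eq_bound} and $|d_xK|\le C|x-y|^{1/2-n}$ near $y$. Thus $K(\cdot,y)\in W^{1,1}_{\rm loc}(O)$, and $P_2K(\cdot,y)$ is a distribution supported at $y$. It annihilates every test function vanishing at $y$. To see this, cut the test function off to a ball of radius $\e$ about $y$. Its gradient stays bounded, so the pairing tends to zero with $\e$. Therefore
\[
P_2K(\cdot,y)=\widetilde H(y)\delta_y
\]
for a matrix $\widetilde H(y)$, and $\widetilde H=H$ on $O\cap W$.

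Let $\chi\in C_0^\infty(O)$ equal $1$ near $x_*$, and let $P_2^tw=0$ in $O$. We may test the last identity with $\chi w$, which lies in $W^{2,q}$ for every finite $q$. For $y$ near $x_*$, this gives
\[
\widetilde H(y)^tw(y)=\int K(x,y)^t\,[P_2^t,\chi]w(x)\,dV_g(x).
\]
The right hand side solves $P_1^t$ near $x_*$. By Lemma \ref{lem_A1} on $\overline O$, there are finitely many such $w$ whose first jets form a basis at $x_*$, and hence nearby. It follows that $\widetilde H\in W^{2,p}$ near $x_*$. The operator $P_1^t\widetilde H^t-\widetilde H^tP_2^t$ has order at most one and annihilates these $w$, so it vanishes.

Thus $P_2\widetilde H=\widetilde HP_1$ on a ball about $x_*$. By \eqref{eq_ode}, $\widetilde H$ is $C^{1,1}$ and invertible there. For $f\in C_0^\infty(E_0)$, the function $G_2f-\widetilde HG_1f$ solves $P_2$ on this ball and vanishes on its intersection with $W$, so it is zero. Hence $x_*\in\mathcal W_0$, a contradiction.

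We have shown that $H$ is defined on $\tM^{\inte}$. By \eqref{eq_ode} and Gronwall's inequality, $H$ and $H^{-1}$ are bounded, and $H\in C^{1,1}(M)$. If $v_j\in\cX\cap\ker P_j$ and $\cC v_1=\cC v_2$, then $Hv_1$ and $v_2$ have the same Cauchy data where the cap is attached. So $Hv_1=v_2$ in $M$. By Lemma \ref{lem_A1}, $v_1$ can take any value at a given point of $\Gamma$, and so $H=I$ on $\Gamma$. Finally, $dH=0$ on $\Gamma$ by \eqref{eq_ode}. This proves Proposition \ref{prop_lin}.

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_sys}}\label{sec_nonlin}

\subsection{The correspondence between solutions}
We begin with Theorem \ref{thm_sys}. If $H$ and $\varphi$ are as stated, then for $u\in\cU$ the function $Hu+\varphi$ belongs to $\cS_2$ and has the same Cauchy data as $u$.

Conversely, assume that $\cC(\cU)\subset\cC(\cS_2)$. The difference $w$ of two elements of $\cS_2$ satisfies $|\Delta_gw|\le C(|w|+|dw|)$, so $\cC$ is injective on $\cS_2$. There is thus a unique map
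\[
T:\cU\to\cS_2,\qquad\cC Tu=\cC u.
\]

\begin{lem}\label{lem_closed}
If $u_k\to u$ in $\cU$ and $Tu_k$ is bounded in $L^\infty$, then $Tu_k\to Tu$ in $\cX$.
\end{lem}

\begin{proof}
The equation is affine in the gradient, so elliptic estimates bound $Tu_k$ in $W^{2,p}$. Every subsequence has a further subsequence converging in $C^1$. By the equation and the convergence of the traces, it converges in $\cX$. The limit lies in $\cS_2$ and has Cauchy data $\cC u$, so it is $Tu$.
\end{proof}

Let $\cG\subset\cU$ be the open set of points near which $T$ is bounded in $L^\infty$. By Lemma \ref{lem_closed}, $T$ is continuous on $\cG$. We claim that it is $C^1$ there.

Let $P_{j,u}$ be the linearization of $\cL_j$ at $u$. It has the form \eqref{eq_P}, with first order coefficient $B_j(\cdot,u)$. Fix $u_0\in\cG$. The Dirichlet kernel of $P_{2,Tu_0}$ is finite dimensional, and $v\mapsto\p_\nu v|_\Gamma$ is injective on it. So some finite list $\mathsf m(v)$ of moments of $\p_\nu v|_\Gamma$ is injective on it too. The differential at $Tu_0$ of
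\[
\Psi(w)=(\cL_2w,\ w|_{\p M},\ \mathsf m(w)),\qquad w\in\cX,
\]
is an injective Fredholm operator, and has a bounded left inverse $S$. Then $S\Psi$ is a $C^1$ diffeomorphism near $Tu_0$, and $S\Psi(Tu)=S(0,u|_{\p M},\mathsf m(u))$. This proves the claim.

For $u\in\cG$, the differential $T'(u)$ maps $\cX\cap\ker P_{1,u}$ into $\cX\cap\ker P_{2,Tu}$ and preserves Cauchy data. Proposition \ref{prop_lin} and unique continuation give an invertible $C^{1,1}$ matrix $H_u$, with $H_u=I$ and $dH_u=0$ on $\Gamma$, such that
\begin{equation}\label{eq_Hu}
T'(u)v=H_uv,\qquad2\,dH_u=B_2(\cdot,Tu)H_u-H_uB_1(\cdot,u).
\end{equation}

\subsection{The gauge is independent of the solution}
Integrating the second equation in \eqref{eq_Hu} along paths starting in $\Gamma$ shows that $H_u(x)$ is a $C^1$ function of $u\in\cG$. Fix $u$, and let $\dot H_v$ be its derivative in a tangent direction $v$. Differentiating the integrated equation, we see that $\dot H_v$ is $C^1$ in $x$, and
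\begin{equation}\label{eq_dot}
2\,d\dot H_v=B_2\dot H_v-\dot H_vB_1+(D_zB_2[H_uv])H_u-H_u\,D_zB_1[v].
\end{equation}

Fix $x\in M^{\inte}$. On a two-parameter $C^1$ family in $\cG$, the first equation in \eqref{eq_Hu} reads $d_s(Tu(x))=H_u(x)\,d_su(x)$, where $d_s$ is the differential in the parameters. Applying $d_s$, in the sense of distributions, we get
\[
\dot H_v(x)w(x)=\dot H_w(x)v(x)
\]
for all tangent vectors $v,w$ at $u$. By Lemma \ref{lem_A1}, $w(x)$ is arbitrary. Hence $\dot H_v(x)=0$ whenever $v(x)=0$.

Given $x_0\in M^{\inte}$, choose tangent vectors $v_1,\dots,v_m$ whose values at $x_0$ are the standard basis. Any tangent vector can be written near $x_0$ as $v=\sum a_iv_i$, with $C^1$ functions $a_i$. By what we just proved, $\dot H_v=\sum a_i\dot H_{v_i}$ there. If $v(x_0)=0$, then \eqref{eq_dot} gives
\[
0=d\dot H_v(x_0)=\sum_ida_i(x_0)\,\dot H_{v_i}(x_0).
\]
The covectors $da_i(x_0)$ are the components of $dv(x_0)$, which is arbitrary by Lemma \ref{lem_A1}. So $\dot H_{v_i}(x_0)=0$ for all $i$. As $x_0$ was arbitrary, $\dot H_v=0$ for all $v$.

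Thus $H_u$ is locally constant. On each component of $\cG$ we therefore have
\begin{equation}\label{eq_aff}
Tu=Hu+\varphi,
\end{equation}
with $H$ and $\varphi$ independent of $u$, and $\cC\varphi=0$.

\subsection{Completion of the proof of Theorem \ref{thm_sys}}
Suppose that $\mathcal Z=\cU\setminus\cG$ is non-empty. It is a Baire space, being locally closed in $\cX$. By Lemma \ref{lem_closed}, the sets $\{u\in\mathcal Z:\|Tu\|_{L^\infty}\le k\}$ are closed in it. So there are $u_0\in\mathcal Z$, a bounded path connected open neighborhood $\mathcal N\subset\cU$ of $u_0$, and $k$ such that $\|Tu\|_{L^\infty}\le k$ on $\mathcal Z\cap\mathcal N$.

Let $u\in\mathcal N\cap\cG$. Follow a path in $\mathcal N$ from $u$ to $u_0$, and let $u_*$ be its first point in $\mathcal Z$. Before $u_*$, \eqref{eq_aff} holds with a single pair $H,\varphi$. By Lemma \ref{lem_closed}, we may pass to the limit in \eqref{eq_aff} and \eqref{eq_Hu}, and obtain
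\[
Tu=Tu_*+H(u-u_*),\qquad2\,dH=B_2(\cdot,Tu_*)H-HB_1(\cdot,u_*).
\]
Since $H=I$ on $\Gamma$, Gronwall's inequality bounds $H$ in terms of $k$ and $\mathcal N$ only. Hence $T$ is bounded on $\mathcal N$, which contradicts $u_0\notin\cG$.

So $\cG=\cU$, and \eqref{eq_aff} holds on all of $\cU$. Let $\widetilde B,\widetilde F$ be the coefficients of $u\mapsto H^{-1}\cL_2(Hu+\varphi)$. We have
\[
\widetilde B(x,z)=H^{-1}\big(B_2(x,Hz+\varphi)H-2\,dH\big),
\]
so $\widetilde B=B_1$ on $\cR(\cU)$ by \eqref{eq_Hu}. Subtracting the two equations satisfied by $u\in\cU$, we get $\widetilde F(x,u(x))=F_1(x,u(x))$ for almost every $x$. Apply this to a countable subset of $\cU$ which is dense in the uniform norm. By continuity in $z$, $\widetilde F=F_1$ on $\cR(\cU)$. This proves Theorem \ref{thm_sys}.

\subsection{Proof of Theorem \ref{thm_main}}
Identify $\C$ with $\R^2$. By the chain rule, $L_{A,V}$ has the form \eqref{eq_sys}, with
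\begin{equation}\label{eq_BF}
\begin{aligned}
B(x,z)w&=-i(2A+z\p_zA)w-iz(\p_{\bar z}A)\bar w,\\
F(x,z)&=i(d_x^*A)z+\langle A,A\rangle z+V.
\end{aligned}
\end{equation}
For $\kappa\in C^2(M;\C\setminus\{0\})$, denote the right hand sides in \eqref{eq_gauge} by $\widetilde A$ and $\widetilde V$. Then
\[
\kappa^{-1}L_{A^{(2)},V^{(2)}}(\kappa u)=L_{\widetilde A,\widetilde V}u.
\]
As $\cR(\cU)$ is open, this shows that \eqref{eq_gauge} implies the inclusion of the Cauchy data.

Conversely, let $H,\varphi$ be given by the proof of Theorem \ref{thm_sys}. Zero solves both equations, so $\varphi=T0=0$. At $z=0$, the matrix $B_j$ is multiplication by $-2iA^{(j)}(\cdot,0)$. By \eqref{eq_Hu} at $u=0$ and uniqueness for ordinary differential equations, $H$ is multiplication by a complex function $\kappa$, with
\begin{equation}\label{eq_kappa}
d\kappa=i\big(A^{(1)}(\cdot,0)-A^{(2)}(\cdot,0)\big)\kappa.
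\end{equation}
In particular $\kappa\in C^2(M)$.

Put $a=\widetilde A-A^{(1)}$. By \eqref{eq_BF}, the equality of the first order coefficients on $\cR(\cU)$ means that $2a+z\p_za=0$ and $z\p_{\bar z}a=0$. Thus $z^2a$ is locally constant in $z$. Each fiber $\{u(x):u\in\cU\}$ is open and connected, and contains $0$. Hence $a=0$ on the open set $\cR(\cU)$, and so also $d_x^*a=0$ there. The second line of \eqref{eq_BF} now gives $\widetilde V=V^{(1)}$ on $\cR(\cU)$. The last statement of the theorem follows from \eqref{eq_kappa}.

\subsection{Proof of Corollary \ref{cor_main}}
In case (a), let $\cU$ consist of the small solutions $u_f$ of the first equation, with $f$ in a small ball. Then $\cR(\cU)$ is a neighborhood of $M^{\inte}\times\{0\}$, and \eqref{eq_gauge} extends by analyticity in $z$. In case (b), let $\cU$ be the component of $0$. By \eqref{eq_BF} and Lemma \ref{lem_A3}, $\cR(\cU)=M^{\inte}\times\C$. In both cases the identity for $A$ extends to $\p M$ by continuity.

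\appendix

\section{Solvability and the set of solutions}\label{app_A}

By an \emph{extension by a cap} we mean a smooth compact manifold $\tM\supset M$ obtained by pushing the boundary slightly outward over a small coordinate ball $\Gamma'\Subset\Gamma$. The metric is extended smoothly. The cap $E=\tM^{\inte}\setminus M$ is open and connected, $\Gamma'\subset\tM^{\inte}$, and $\p M\setminus\Gamma'\subset\p\tM$.

\begin{lem}\label{lem_A1}
Let $P$ be as in \eqref{eq_P}, with $B$ only assumed bounded, and let $x_0\in M^{\inte}\cup\Gamma$. There is a finite dimensional space $\cF\subset C_0^\infty(\Gamma)$ such that
\[
\{v\in W^{2,p}(M):v|_{\p M}\in\cF\}\ni v\longmapsto(Pv,v(x_0),dv(x_0))
\]
maps onto $L^p(M)\times\R^m\times(T^*_{x_0}M)^m$ and has a bounded right inverse.
\end{lem}

\begin{proof}
The map is Fredholm for every $\cF$. So it suffices to show that a triple $(w,c,c')$, with $w\in L^{p'}$, which annihilates the ranges for all $\cF$ is zero. Choose a cap with $x_0\in\tM^{\inte}$, and extend $w$, $B$, and $Q$ by zero. Testing with restrictions of functions in $C_0^\infty(\tM^{\inte})$ gives $P^tw=0$ in $\tM^{\inte}\setminus\{x_0\}$. By elliptic regularity and unique continuation from $E$, $w=0$ almost everywhere. Then $c=0$ and $c'=0$.
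\end{proof}

Let $\cL$ be as in \eqref{eq_sys}, and let $\cS$ be its set of solutions. By dominated convergence, $\cL:\cX\to L^p$ is $C^1$. By Lemma \ref{lem_A1} and the implicit function theorem, $\cS$ is a closed $C^1$ submanifold of $\cX$, whose tangent spaces are the kernels of the linearizations. The lemma also shows that $(x,u)\mapsto(x,u(x))$ is a submersion on $M^{\inte}\times\cS$. So $\cR(\cU)$ is open when $\cU$ is open in $\cS$.

\begin{lem}\label{lem_A2}
Let $P_1,P_2$ be of the form \eqref{eq_P} on $\tM$. There is a bounded matrix $Q'$ supported in $E$ such that the Dirichlet problems for $P_1+Q'$ and $P_2+Q'$ are uniquely solvable.
\end{lem}

\begin{proof}
These problems have index zero. Choose $Q_j'$ supported in $E$ so that the Dirichlet kernel of $P_j+Q'_j$ has minimal dimension. If this kernel contains $v\ne0$, the kernel of the transpose contains some $w\ne0$. By unique continuation, $v$ and $w$ are both non-zero at some point of $E$. So $\int w\cdot Q''v\,dV_g\ne0$ for some bounded $Q''$ supported in $E$. By the Lyapunov--Schmidt reduction, adding $sQ''$ with small $s\ne0$ lowers the dimension of the kernel, which is impossible. Thus $P_j+Q_j'$ is invertible. By the analytic Fredholm theorem, $Q'=(1-s)Q_1'+sQ_2'$ works for all real $s$ outside a discrete set.
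\end{proof}

\begin{lem}\label{lem_A3}
Suppose that the coefficients of $\cL$ satisfy $|B(x,z)|\le C$ and $|F(x,z)|\le C|z|$. If $\cU$ is the component of $0$ in $\cS$, then $\cR(\cU)=M^{\inte}\times\R^m$.
\end{lem}

\begin{proof}
We can write $F(x,z)=Q(x,z)z$, with $Q$ bounded, measurable in $x$, and continuous in $z$. For this, patch $\int_0^1D_zF(x,sz)\,ds$ near $z=0$ with $F\otimes z/|z|^2$ elsewhere. Let $\mathcal K$ be a closed ball in $L^\infty$ containing $\beta(w)=(B(\cdot,w),Q(\cdot,w))$ for all $w\in C(M)$. With the weak-$*$ topology, $\mathcal K$ is compact and metrizable, and $w\mapsto\beta(w)$ is continuous.

Fix $(x_0,z_0)\in M^{\inte}\times\R^m$ and $0<\sigma<1-n/p$. Let $G_0$ be the Dirichlet inverse of $-\Delta_g$, and let $\mathcal Pf$ be the harmonic extension of $f$. For $\beta=(B',Q')\in\mathcal K$, define $J_\beta:C^{1,\sigma}(M)\times\cF\to C^{1,\sigma}(M)\times\R^m$ by
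\[
J_\beta(u,f)=\big(u+G_0(\langle B',du\rangle+Q'u)-\mathcal Pf,\ u(x_0)\big).
\]
The embeddings $W^{2,p}\subset C^{1,\sigma}\subset C^1$ are compact, so $\beta\mapsto J_\beta$ is norm continuous. By Lemma \ref{lem_A1}, each Fredholm operator $J_\beta$ is onto for a suitable finite dimensional $\cF\subset C_0^\infty(\Gamma)$. By compactness, one $\cF$ serves for all $\beta$. Local right inverses and a partition of unity on $\mathcal K$ give a continuous family $(u_\beta,f_\beta)$ with $J_\beta(u_\beta,f_\beta)=(0,z_0)$.

The map $(s,w)\mapsto su_{\beta(w)}$, from $[0,1]\times C(M)$ to $C(M)$, is continuous with relatively compact range. By the Leray--Schauder continuation theorem, see \cite{Br}, the set $\{(s,w):w=su_{\beta(w)}\}$ has a connected subset containing $(0,0)$ and meeting $s=1$. On this set $w\in\cS$ and $w(x_0)=sz_0$. These $w$ are bounded in $C^{1,\sigma}$ and have traces in $\cF$, so by the equation the topologies of $C(M)$ and $\cX$ agree on them. Hence they lie in $\cU$.
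\end{proof}

\section{Boundary determination of the first order coefficient}\label{app_B}

We use the concentrating solutions of \cite{BS}, see also \cite[Appendix C]{KU}.

\begin{lem}\label{lem_B}
The identity \eqref{eq_int} implies that $B_1=B_2$ at every $x_0\in\Gamma$.
\end{lem}

\begin{proof}
By bilinearity, \eqref{eq_int} holds for complex solutions. Choose a cap with $x_0\in\tM^{\inte}$. Extend $P_1$ and $P_2$ separately within the class \eqref{eq_P}, so that they have Dirichlet inverses $G_j$, see Lemma \ref{lem_A2}. Take coordinates with $x_0=0$, $M=\{x_n\ge0\}$, and $g(0)=I$. For a unit vector $\xi\in\R^{n-1}$, put $\zeta=(i\xi,-1)$ and
\[
\omega=c_\lambda\,\eta(x/\sqrt\lambda)\,e^{\zeta\cdot x/\lambda},\qquad0<\lambda\ll1.
\]
Here $\eta\in C_0^\infty(\R^n)$, $\eta(0)=1$, and $c_\lambda>0$ is chosen so that $\|\omega\|_{L^2(M)}=1$.

Consider functions of the same form with $\eta$ replaced by a family bounded in $C_0^\infty$, restricted to $M$ and extended by zero. Repeated integration by parts in the tangential direction $\xi$ shows that they are $O(\lambda^k)$ in $H^{-k}$, $k=1,2$. Since $\zeta\cdot\zeta=0$ and $g(0)=I$, both $\lambda^{3/2}\Delta_g\omega$ and $\lambda\,d\omega$ are of this type.

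Let $c,c'\in\R^m$. Multiplication by a Lipschitz function is bounded on $H^{-1}$, so $1_MP_1(\lambda\omega c)\to0$ in $H^{-1}$. Also, $1_MP_2^t(\bar\omega c')\to0$ in $H^{-2}$. Indeed, its second order part is $O(\sqrt\lambda)$ in $H^{-2}$. The rest is bounded in $H^{-1}$, with supports shrinking to a point, so it tends to zero weakly in $H^{-1}$ and strongly in $H^{-2}$. Set
\[
v=\lambda\omega c-G_1\big(1_MP_1(\lambda\omega c)\big),\qquad w=\bar\omega c'-G_2^t\big(1_MP_2^t(\bar\omega c')\big).
\]
These functions are admissible in \eqref{eq_int}. The correction term in $v$ tends to zero in $H^1$. That in $w$ tends to zero in $L^2$, by duality with $G_2:L^2\to H^2$. Since $\lambda\,d\omega=\zeta\omega+O_{L^2}(\sqrt\lambda)$, the limit of \eqref{eq_int} as $\lambda\to0$ is
\[
c'\cdot\langle(B_2-B_1)(x_0),\zeta\rangle c=0.
\]
Taking real and imaginary parts, and varying $c$, $c'$, and $\xi$, proves the lemma.
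\end{proof}

\end{document}
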